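\documentclass[twoside,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem*{lem*}{Lemma}
\newtheorem*{prp*}{Proposition}
\newtheorem*{cor*}{Corollary}
\newenvironment{prf}{\noindent{\bf Proof.}}{\hfill $\Box$\par\medskip}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}

\begin{document}
\title[Composition factors and crystal graphs]{Composition factors of Harish-Chandra induced modules of finite unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C33, 20C20, 05E10, 17B37}
\keywords{Harish-Chandra series, unitary group, composition factor, crystal graph, supercuspidal support}

\begin{abstract}
We determine the composition factors, in non-defining characteristic, of all modules of the finite unitary groups that are Harish-Chandra induced from ordinary cuspidal unipotent modules. The socles of these modules are known to be described by a crystal graph. The composition factors are described by an invariant of the connected components of this graph, which is read off from the hook lengths in the first row of a partition. There is no restriction on the rank, the field or the characteristic. In particular, we find the composition factors of the permutation module on the cosets of a Borel subgroup, and all supercuspidal supports of every unipotent module.
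\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group of Lie type, and let $\ell$ be a prime other than its defining characteristic. An $\ell$-modular Harish-Chandra series of $G$ consists of the simple submodules of a module $R_L^G(X)$, with $X$ simple and cuspidal. Usually $R_L^G(X)$ has further composition factors. The general theory places them in series belonging to larger Levi subgroups (see \cite[Proposition~2.4]{GHJ}), but it does not say which ones occur.

We consider this question for $G=\GU_n(q)$. The ordinary and the modular unipotent modules, $Y_\la$ and $X_\la$, are labelled by the partitions of $n$. The cuspidal $Y_\la$ belong to the triangular partitions $\Delta_t=(t,t-1,\ldots,1)$. Put
$$M_{t,n}:=R_L^G(X_{\Delta_t}),\qquad L=\GU_{t(t+1)/2}(q)\times \GL_1(q^2)^m .$$
The composition factors of $M_{t,n}$ are the modular constituents of the characters in the ordinary Harish-Chandra series of $Y_{\Delta_t}$. For $t\in\{0,1\}$ we get the permutation module on the cosets of a Borel subgroup.

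Let $e$ be the order of $-q$ modulo $\ell$. If $e$ is even, block theory shows that $X_\la$ occurs in $M_{t,n}$ exactly when $\la$ has $2$-core $\Delta_t$. So let $e$ be odd. For $t<(e-1)/2$ and large $\ell$, Gerber, Hiss and Jacon \cite[Theorem~6.2]{GHJ} identified the socle of $M_{t,n}$ by means of the crystal graph of a Fock space of level~$2$. They conjectured that this graph describes all weak Harish-Chandra series if $e>1$. After further work by Gerber and Hiss \cite{GH}, the conjecture was proved by Dudas, Varagnolo and Vasserot \cite{DVV}. Norton \cite{No} then determined the usual Harish-Chandra series for $\ell>n/e$. All these results concern socles. For $n\le 10$ and large $\ell$ the decomposition matrices of Dudas and Malle \cite{DM} also give information on the other composition factors, but we know of no general description in the literature.

Here we determine all composition factors of $M_{t,n}$, for all $t$, $n$, $q$ and $\ell$. Consider those sets of hook lengths from the first row of $\la$ in which no two members differ by an odd number $\le e$. Let $\alpha_0$ be the largest size of such a set whose members below $e$ are all even, and define $\alpha_1$ in the same way with ``odd''. Put $\Delta_{-1-t}:=\Delta_t$, so that we may assume $t\equiv\la_1 \pmod 2$. Theorem~\ref{Main} states that $X_\la$ is a composition factor of $M_{t,n}$ if and only if
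$$\la_1-2\alpha_0\;\le\; t\;\le\; 2\alpha_1-\la_1 .$$
There is one exception, namely $\ell=2$ and $q\equiv1\pmod 4$. In that case the criterion is false, and the theorem gives the correct one.

The paper is arranged as follows. Section~2 contains the notation and the main theorem. In Section~3 we show that we may also count the non-unipotent characters containing $X_\la$. In Section~4 we construct projective modules which limit the possible values of $t$. In Section~5 we prove that the inequalities above are constant on the connected components of the crystal graph, and we study the source vertices. The main theorem is proved in Section~6. In Section~7 we apply it to supercuspidal supports.

Several ingredients have earlier sources. Non-unipotent characters and induced projective modules are standard tools for bounding decomposition numbers; see \cite{GHM,DM,No}. Proposition~\ref{Weil} belongs to the Gan-Gross-Prasad problem over finite fields, treated by Liu and Wang \cite{LW} and by Wang \cite{Wa}; we include a proof as we need it for every $q$. The projective modules of~\ref{Descent} play the role which Kawanaka's modules \cite{Ka} have in \cite{Ge}. The operators of~\ref{Lower} come from level-rank duality \cite{Ug}, and are related to the elementary operations of \cite[7.3]{GHJ}. Lemma~\ref{Greene} is in the spirit of Greene's theorem \cite{Gr}.

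We do not compute the multiplicities of the composition factors, and we do not treat $R_L^G(X_\mu)$ for weakly cuspidal modules $X_\mu$ other than the $X_{\Delta_t}$.

\section{The main theorem}

\subsection{}\label{Groups}
Let $q$ be a prime power, $\ell$ a prime not dividing $q$, and $e$ the order of $-q$ modulo $\ell$. \emph{From now on $e$ is odd}; the case $e=1$ is allowed. Put $G_n:=\GU_n(q)$, and fix a large enough $\ell$-modular system $(K,\mathcal O,k)$. We identify $KG_n$-modules with their characters. A simple $kG_n$-module \emph{occurs} in a character if it is a composition factor of its reduction modulo $\ell$.

We label the unipotent modules $Y_\la$ and $X_\la$ as in \cite[5.3]{GHJ}. Thus $X_\la$ occurs once in $Y_\la$. If it occurs in $Y_\mu$, then $\mu\unlhd\la$ in the dominance order \cite{Ge}, and $\mu$ and $\la$ have the same $e$-core \cite{FS}. Let $P_\la$ be the ordinary character of the projective cover of $X_\la$, so that $\langle P_\la,\chi\rangle$ is the multiplicity of $X_\la$ in $\chi$. These facts imply the following.
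\begin{itemize}
\item[(P)] Let $\Psi$ be the character of a projective module. Suppose that $\Psi$ contains $Y_\la$, but no $Y_\mu$ such that $\mu\rhd\la$ and $\mu$ has the $e$-core of $\la$. Then $P_\la$ is a direct summand of $\Psi$.
\end{itemize}

\subsection{}\label{Beta}
For $t\ge0$ put $\Delta_t:=\Delta_{-1-t}:=(t,t-1,\ldots,1)$. Then $|\Delta_t|=t(t+1)/2$ for all $t\in\mathbb Z$. If $n-|\Delta_t|=2m\ge0$, define $M_{t,n}$ as in the introduction. The character $Y_{\Delta_t}$ reduces to $X_{\Delta_t}$ by \cite[Theorem~6.10]{GHM}. So the composition factors of $M_{t,n}$ are the modules occurring in some $Y_\nu$, where $\nu\vdash n$ has $2$-core $\Delta_t$.

For a partition $\nu$ and an integer $N$, let $t_N(\nu)$ be the unique integer $t\equiv N\pmod2$ such that $\nu$ has $2$-core $\Delta_t$. Thus $t_{N+1}(\nu)=-1-t_N(\nu)$. We use $\beta$-sets of the \emph{conjugate} partition $\nu'$: for $N\ge\nu_1$ put
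$$B_N(\nu):=\{\nu'_i+N-i\mid 1\le i\le N\}.$$
If $N=\nu_1$, this is the set of hook lengths in the first row of $\nu$. In general, $t_N(\nu)$ is the number of odd elements of $B_N(\nu)$ minus the number of its even elements.

Write $\nu^{[j]}$ for the partition obtained from $\nu$ by deleting the first $j$ columns. Then $B_{N-j}(\nu^{[j]})$ is $B_N(\nu)$ without its $j$ largest elements.

\subsection{}\label{Chains}
Call two integers \emph{close} if their distance is odd and at most $e$. A \emph{chain} is a set of integers no two of which are close. Equivalently, the differences of consecutive elements lie in $2+2\mathbb N+e\mathbb N$, where $\mathbb N=\{0,1,\ldots\}$.

Let $\ve\in\{0,1\}$. An \emph{$\ve$-chain} is a set $C\subseteq\mathbb N$ such that $C\cup\{\ve-2\}$ is a chain. In other words, $C$ is a chain whose elements below $e$ have parity $\ve$. Let $\alpha_\ve(B)$ be the largest size of an $\ve$-chain in a finite set $B$. For $B=B_N(\la)$ put
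$$I_N(\la):=\{t\in N+2\mathbb Z\mid N-2\alpha_0(B)\le t\le 2\alpha_1(B)-N\}.$$

The choice of $N$ is immaterial. Indeed, let $B^+:=B_{N+1}(\la)=\{0\}\cup(B+1)$. Clearly $\alpha_1(B^+)=\alpha_0(B)$. The least element of a $0$-chain can be replaced by $0$, so $\alpha_0(B^+)=\alpha_1(B)+1$. Hence $I_{N+1}(\la)=-1-I_N(\la)$.

\subsection{}\label{Main}
We can now state our result.

\begin{thm*}
Let $\la\vdash n$ and $N:=\la_1$. Let $t$ be an integer with $t\equiv N\pmod2$ such that $n-|\Delta_t|$ is even and non-negative.

{\rm (a)} Suppose that $\ell$ is odd or that $4\mid q+1$. Then $X_\la$ is a composition factor of $M_{t,n}$ if and only if $t\in I_N(\la)$.

{\rm (b)} Suppose that $\ell=2$ and $q\equiv1\pmod4$. Let $m_0$ and $m_1$ be the numbers of even and of odd positive integers, respectively, which have odd multiplicity as parts of $\la'$. Then $X_\la$ is a composition factor of $M_{t,n}$ if and only if
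$$\bigl|\lfloor t/2\rfloor\bigr|\le m_0\quad\text{and}\quad \bigl|\lceil t/2\rceil\bigr|\le m_1 .$$
\end{thm*}

\subsection{}
As an example let $e=3$. The weakly cuspidal $X_\la$ with $n\le7$ odd are the source vertices in \cite[Tables~1, 2]{GHJ}. With $N=\la_1$ we find the following.
$$\begin{array}{c|cccccc}
\la & 1 & 1^3 & 21 & 1^7 & 321^2 & 2^31\\ \hline
B_N(\la) & \{1\} & \{3\} & \{1,3\} & \{7\} & \{1,3,6\} & \{3,5\}\\
\alpha_0,\alpha_1 & 0,1 & 1,1 & 1,2 & 1,1 & 1,2 & 2,2\\
I_N(\la) & \{1\} & \{-1,1\} & \{0,2\} & \{-1,1\} & \{1\} & \{-2,0,2\}
\end{array}$$
So $X_{2^31}$ is a composition factor of both $M_{2,7}$ and $M_{-2,7}=M_{1,7}$.

The two parts of the theorem do differ. For $\ell=2$, the module $X_{3^22^21^2}$ is a composition factor of $M_{3,12}$ if $q\equiv3\pmod 4$, but not if $q\equiv1\pmod4$.

\section{Ordinary characters}

\subsection{}\label{Algebra}
We recall the description of the characters of $G_n$ by Lusztig and Srinivasan \cite{LS}; see also \cite{TV}. Let $\cC$ be the direct sum of the spaces of class functions of all $G_n$. Lusztig induction from $G_a\times G_b$ to $G_{a+b}$ makes $\cC$ a commutative algebra.

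Let $\Theta$ be the set of orbits of $x\mapsto x^{-q}$ on $\overline{\mathbb F}_q^{\,\times}$. We write $x$ for an orbit $\{x\}$. Let $T_m\le G_m$ be the cyclic maximal torus of order $q^m-(-1)^m$. Its characters $\theta_x$ correspond to the elements $x$ with $x^{(-q)^m}=x$, and $\theta_x$ has the same order as $x$. For $x\in o\in\Theta$ and $m=a|o|$ put $p_a^o:=R_{T_m}^{G_m}(\theta_x)$.

The algebra $\cC$ is the polynomial algebra in the $p^o_a$. We view these as power sums, so that $\cC$ is a tensor product of copies, indexed by $\Theta$, of the algebra of symmetric functions. The irreducible characters are the products of Schur functions
$$\chi=\pm\prod_{o\in\Theta}s^o_{\chi[o]},$$
where the $\chi[o]$ are partitions, almost all empty. We omit the superscript $o=1$. Then $Y_\nu=\pm s_\nu$. Let $\Lambda:=\mathbb Q[p_1,p_2,\ldots]$, and let $\psi_d$ be the algebra endomorphism of $\Lambda$ with $\psi_d(p_a)=p_{da}$.

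\subsection{}\label{HC}
Let $L=G_m\times H$ be a Levi subgroup of $G=G_n$, where $H$ is a product of groups $\GL_c(q^2)$. A character $\tau$ of $H$ is a linear combination of Deligne-Lusztig characters. By transitivity, $R_L^G(\chi\otimes\tau)=\chi\cdot f_\tau$, where $f_\tau$ is a polynomial in the $p^o_a$ with $a|o|$ even. The Murnaghan-Nakayama rule gives the following.
\begin{itemize}
\item[(C)] If $\chi$ is irreducible and $\tilde\chi$ is a constituent of $R_L^G(\chi\otimes\tau)$, then $\tilde\chi[o]$ and $\chi[o]$ have the same $2$-core for every $o$ of odd size.
\end{itemize}
For the trivial character of $\GL_1(q^2)^c$ we have $f_\tau=p_2^c$. For the Steinberg character of $\GL_c(q^2)$ we have
\begin{equation}\label{Steinberg}
f_\tau=\psi_2(s_{(1^c)})=\pm\sum_{a=0}^{2c}(-1)^as_{(1^a)}s_{(1^{2c-a})}.
\end{equation}
Every simple module in a unipotent block of $\GL_c(q^2)$ occurs in a unipotent character \cite{Di}. Hence it occurs in the permutation character on the cosets of a Borel subgroup.

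\subsection{}\label{SetN}
We enlarge the problem by admitting non-unipotent characters. Put
\begin{align*}
\cN(\la)&:=\{\chi[1]\mid \chi\text{ is an irreducible constituent of }P_\la\},\\
\Sigma_N(\la)&:=\{t_N(\nu)\mid\nu\in\cN(\la)\}.
\end{align*}
Notice that $\Sigma_{N+1}(\la)=-1-\Sigma_N(\la)$.

\begin{lem*}
{\rm (a)} We have $\nu\in\cN(\la)$ if and only if $\langle P_\la,s_\nu\psi_e(f)\rangle\ne0$ for some $f\in\Lambda$.

{\rm (b)} If $\nu\in\cN(\la)$, then $\nu$ has the $e$-core of $\la$, and $\nu\subseteq\mu$ for some $\mu\unlhd\la$.
\end{lem*}
\begin{prf}
A constituent $\chi$ of $P_\la$ has $\chi[o]$ empty unless $o$ consists of $\ell$-elements \cite{BM}. If $o\ne1$ is such an orbit, then $e$ divides $|o|$. If $\theta$ has $\ell$-power order, then $R_T^G(\theta)$ and $R_T^G(1)$ agree on the $\ell$-regular classes. As $P_\la$ vanishes on the other classes, we may replace each $p^o_a$ by $p_{a|o|}$ when computing $\langle P_\la,\chi\rangle$. This proves one direction of~(a).

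For the converse we may assume that $f=s_\rho$. An orbit $o$ of elements of order $\ell$ has size $e$, and so $\pm s_\nu s_\rho^o$ is a constituent of $P_\la$.

Finally, $s_\nu\psi_e(f)$ is a combination of functions $s_\mu$ such that $\mu\supseteq\nu$ and $\mu$ has the $e$-core of $\nu$. One of these $Y_\mu$ is a constituent of $P_\la$, which gives~(b).
\end{prf}

\subsection{}\label{Invariance}
The set $\Sigma_N$ is constant on modular Harish-Chandra series.

\begin{lem*}
Let $L=G_m\times H$ be as in~\ref{HC}, and let $Z$ be a simple unipotent $kH$-module. If $X_\la$ is a quotient of $R_L^G(X_\mu\otimes Z)$, then $\Sigma_N(\la)=\Sigma_N(\mu)$.
\end{lem*}
\begin{prf}
Suppose that $X_\mu$ occurs in $\chi$, and choose $\tau$ in which $Z$ occurs. By exactness, $X_\la$ occurs in a constituent of $R_L^G(\chi\otimes\tau)$.

Conversely, suppose that $X_\la$ occurs in an irreducible character $\tilde\chi$. By adjunction, $X_\mu\otimes Z$ is a submodule of ${}^*\!R_L^G(X_\la)$. So it occurs in a constituent $\chi\otimes\tau$ of ${}^*\!R_L^G(\tilde\chi)$, and $\tilde\chi$ is a constituent of $R_L^G(\chi\otimes\tau)$. Both inclusions now follow from~(C).
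\end{prf}

\subsection{}\label{Return}
The next result leads back to the unipotent characters.

\begin{prp*}
Let $\la\vdash n$, and let $\nu\in\cN(\la)$ have $2$-core $\Delta_t$, with $n-|\nu|$ even. Assume one of the following.

{\rm (i)} $\ell$ is odd or $4\mid q+1$.

{\rm (ii)} $\langle P_\la,s_\nu\psi_e(s_\rho)\rangle\neq0$ for some $\rho$ with empty $2$-core.

\noindent Then $X_\la$ is a composition factor of $M_{t,n}$.
\end{prp*}
\begin{prf}
Write $n-|\nu|=2ew$. For $f\in\Lambda$ homogeneous of degree $2d\le2w$ put
$$F(f):=\langle P_\la,\;s_\nu\,\psi_e(f)\,p_2^{e(w-d)}\rangle .$$
Suppose that the conclusion fails. Then $F(1)=0$.

Fix an orbit $o\ne1$ of $\ell$-elements with $|o|=e$. Under~(i) there is a second such orbit $o'$: if $\ell$ is odd, then $2e\mid\ell-1$, and if $\ell=2$ we take an element of order $4$. Let $\chi_{\rho,\sigma}$ be the irreducible character $\pm s_\nu s^o_\rho s^{o'}_\sigma$; under~(ii) we only use empty $\sigma$. If $|\rho|+|\sigma|=2d$, then $\pm F(s_\rho s_\sigma)$ is the multiplicity of $X_\la$ in the character $\chi_{\rho,\sigma}\,p_2^{e(w-d)}$. We claim, for $d<w$:
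\begin{equation}\label{Domino}
F(s_\rho s_\sigma)=0\ \Longrightarrow\ F(s_{\tilde\rho}s_\sigma)=0\quad\text{whenever $\tilde\rho/\rho$ is a domino.}
\end{equation}
Indeed, $\chi_{\tilde\rho,\sigma}$ has a non-zero coefficient in $\chi_{\rho,\sigma}\,p_2^o$. The function $p_2^o$ is Harish-Chandra induced from a virtual character in the unipotent blocks of $\GL_e(q^2)$. So $\chi_{\tilde\rho,\sigma}$ is a constituent of the character $\chi_{\rho,\sigma}f_\tau$ for some irreducible $\tau$ in these blocks. By the last remark of~\ref{HC} and exactness, each simple module occurring in $\chi_{\tilde\rho,\sigma}$ occurs in $\chi_{\rho,\sigma}\,p_2^e$. Inducing further gives~\eqref{Domino}.

By~\eqref{Domino} we have $F(s_\rho)=0$ if $\rho$ has empty $2$-core, which contradicts~(ii). Now assume~(i). We show by induction on $d$ that $F$ vanishes in degree $2d$. Let $d>0$ and $\kappa\vdash2d$. If $\kappa$ is not a $2$-core, then $F(s_\kappa)=0$ by~\eqref{Domino}. At most one $\kappa$ remains. It appears in a product $s_{(2)}s_\sigma$ with $\sigma\vdash2d-2$, and $F(s_{(2)}s_\sigma)=0$ by~\eqref{Domino}. Thus $F(s_\kappa)=0$ as well. For $d=w$ this contradicts Lemma~\ref{SetN}(a).
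\end{prf}

\section{Two constructions of projective modules}

\subsection{}\label{Pair}
The first construction removes two columns of a partition.

\begin{prp*}
Suppose that $\la'_i>0$ and that $r:=\la'_i-\la'_{i+1}$ is even and less than $e$. Let $\nu$ arise from $\la$ by deleting the columns $i$ and $i+1$. Then $X_\la$ is not cuspidal. For each constituent $\tilde\chi$ of $P_\la$ there is a constituent $\chi$ of $P_\nu$ such that $\tilde\chi[o]$ and $\chi[o]$ have the same $2$-core for all $o$ of odd size.
\end{prp*}
\begin{prf}
Put $2c:=\la'_i+\la'_{i+1}$ and $L:=G_{|\nu|}\times\GL_c(q^2)$. Let $\Gamma$ be the Gelfand-Graev character of $\GL_c(q^2)$. It is projective, and its only unipotent constituent is the Steinberg character. By~(C) it suffices to show that $P_\la$ is a summand of $\Psi:=R_L^G(P_\nu\otimes\Gamma)$. We check the hypotheses of~(P).

The skew diagram $\la/\nu$ has $\la'_{i+1}$ rows with two nodes, followed by $r$ rows with one node each, and the latter nodes lie in one column. So there are $r+1$ partitions $\kappa$ for which $\kappa/\nu$ and $\la/\kappa$ are vertical strips, and their sizes are consecutive. As $r$ is even, Pieri's rule and~\eqref{Steinberg} show that $s_\la$ has coefficient $\pm1$ in $s_\nu\psi_2(s_{(1^c)})$. Thus $\Psi$ contains $Y_\la$.

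Let $Y_\mu$ be a constituent of $\Psi$ with $\mu\unrhd\la$. By~\eqref{Steinberg} there are $a$ and $\kappa\unlhd\nu$ such that
$$\mu\unlhd\kappa+(1^a)+(1^{2c-a})\unlhd\nu+(2^c).$$
The last partition is $\la$ with the columns $i$ and $i+1$ replaced by two columns of length $c$. Hence $B_N(\mu)$ arises from $B_N(\la)$, for large $N$, by replacing two elements $b$ and $b+r+1$ by $b+j$ and $b+r+1-j$, where $0\le j\le r/2$. If $j>0$, then $b+j$ is congruent modulo $e$ to neither $b$ nor $b+r+1$, because $r+1\le e$. So $\mu=\la$, or the $e$-cores of $\mu$ and $\la$ differ.
\end{prf}

\subsection{}\label{Weil}
The second construction uses the Weil character of $G_n$, which is given by $\omega(g)=(-1)^n(-q)^{\dim\ker(g-1)}$; see \cite{Gn}. We write $\omega\otimes f$ for the pointwise product. For partitions $\mu$ and $\nu$ put
$$c_d(\mu,\nu):=\sum_\kappa(-1)^{d|\kappa|},$$
where $\kappa$ runs over the partitions such that $\mu/\kappa$ and $\nu/\kappa$ are vertical strips.

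\begin{prp*}
For irreducible characters $\chi$ and $\tilde\chi$ of $G_n$ we have
$$\langle\omega\otimes\chi,\tilde\chi\rangle=\pm\prod_{o\in\Theta}c_{|o|}(\chi[o],\tilde\chi[o]).$$
\end{prp*}
\begin{prf}
Let $Q_m$ be the Green function of $T_m\le G_m$, extended by zero. Define $r_m,\gamma_j\in\cC$ by
$$r_m:=\sum_\theta R_{T_m}^{G_m}(\theta)=|T_m|\,Q_m,\qquad \sum_{j\ge0}\gamma_jz^j:=\exp\Bigl(\sum_{m\ge1}(-1)^{m-1}r_m\frac{z^m}m\Bigr).$$
Write $f^\perp$ for the adjoint of multiplication by $f$ in $\cC$. We claim that
\begin{equation}\label{Identity}
(-1)^n\,\omega\otimes f=\sum_{j=0}^n(-1)^j\gamma_j\cdot\gamma_j^\perp f
\end{equation}
for every class function $f$ of $G_n$.

Let $\cC_u$ and $\cC'$ consist of the functions supported on unipotent elements, and on elements without eigenvalue $1$, respectively. For $f\in\cC_u$ and $f'\in\cC'$, the character formula for Lusztig induction gives $(f\cdot f')(u\oplus g)=f(u)f'(g)$. Thus $\cC=\cC_u\otimes\cC'$ as algebras with scalar product. As $\gamma_j\in\cC_u$, both sides of~\eqref{Identity} only affect the first factor. So we may assume that $f\in\cC_u$.

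The algebra $\cC_u$ is the polynomial algebra in the $Q_m$. The orthogonality relations for Green functions give $r_m^\perp=m\,\partial/\partial Q_m$. All of this also holds for the groups $\GL_n(q)$, with $r_m=(q^m-1)Q_m$. There $\gamma_j$ is the Gelfand-Graev character, and $\gamma_j^\perp f$ is the $j$th derivative of $f$. Moreover, $g\mapsto q^{\dim\ker(g-1)}-1$ is the permutation character on the cosets of the stabilizer $S$ of a non-zero vector. By \cite[\S13]{Ze} we have $\langle f,f'\rangle_S=\sum_{j\ge1}\langle\gamma_j^\perp f,\gamma_j^\perp f'\rangle$. So for $\GL_n(q)$, pointwise multiplication by $q^{\dim\ker(g-1)}$ equals $\sum_{j\ge0}\gamma_j\gamma_j^\perp$.

Apply this identity to a monomial in the $Q_m$, and evaluate at a unipotent class. We get an identity between Green polynomials which holds at all prime powers. Hence we may substitute $-q$ for $q$. By Ennola duality \cite{Ka}, this gives the Green functions of the unitary groups. The substitution leaves $\gamma_j^\perp$ unchanged and turns $\gamma_j$ into $(-1)^j\gamma_j$, since $(-q)^m-1=(-1)^m|T_m|$. This proves~\eqref{Identity}.

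Now $r_m=\sum_o|o|\,p^o_{m/|o|}$, the sum being over the orbits whose size divides $m$. Therefore
$$\sum_{j\ge0}\gamma_jz^j=\prod_{o\in\Theta}\ \sum_{a\ge0}(-1)^{a(|o|-1)}s^o_{(1^a)}z^{a|o|}.$$
Insert this into $\sum_j(-1)^j\langle\gamma_j^\perp\chi,\gamma_j^\perp\tilde\chi\rangle$ and use Pieri's rule. We get a sum over all families $(\kappa_o)$ such that $\chi[o]/\kappa_o$ and $\tilde\chi[o]/\kappa_o$ are vertical strips. Up to a common sign, the summand is $(-1)^j$ with $j=n-\sum_o|o||\kappa_o|$. The formula follows.
\end{prf}

\subsection{}\label{Linked}
Call $\mu$ and $\nu$ \emph{linked} if $c_1(\mu,\nu)\ne0$.

\begin{lem*}
If $\mu$ and $\nu$ are linked, then $|\mu_i-\nu_i|\le1$ for all $i$, and $t_{N-1}(\mu)-t_N(\nu)=\pm1$ for all $N$.
\end{lem*}
\begin{prf}
The first statement is clear. Let $u_i$ be the larger and $v_i$ the smaller of $\mu'_i$ and $\nu'_i$. The partitions $\kappa$ in the sum $c_1(\mu,\nu)$ are given by the independent conditions $u_{i+1}\le\kappa'_i\le v_i$. As the sum is non-zero, $v_i\equiv u_{i+1}\pmod2$ for all $i$. Only the parity of $N$ matters, so we may assume that $u_N=0$. Then
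$$t_{N-1}(\mu)-t_N(\nu)=-1+\sum_{i=1}^N(-1)^{N-i}\bigl((-1)^{u_i}+(-1)^{v_i}\bigr).$$
The right hand side telescopes to $(-1)^{N-1+u_1}$.
\end{prf}

\subsection{}\label{Descent}
We can now remove a single column.

\begin{prp*}
Suppose that $q+1$ is not a power of $\ell$ and that $\la$ is not empty. For each constituent $\tilde\chi$ of $P_\la$ there is a constituent $\chi$ of $P_{\la^{[1]}}$ such that $\tilde\chi[o]$ and $\chi[o]$ are linked for every orbit $o$ of $\ell$-elements of odd size.
\end{prp*}
\begin{prf}
Put $c:=\la'_1$. Choose an $\ell'$-element $\eta\ne1$ with $\eta^{q+1}=1$. Let $\Gamma$ be the twist of $P_{(1^c)}$ by the corresponding linear character of $G_c$. By Bonnaf\'e and Rouquier \cite[Th\'eor\`eme~B$'$]{BR}, Lusztig induction from $G_{n-c}\times G_c$ to $G_n$ comes, up to sign, from a Morita equivalence between the sums of blocks attached to the semisimple element $(1,\eta)$. So $\Psi:=\pm P_{\la^{[1]}}\cdot\Gamma$ is the character of a projective module, and so is $\omega\otimes\Psi$.

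On the orbits of $\ell$-elements, each constituent of $\Psi$ has the same partitions as some constituent of $P_{\la^{[1]}}$. By Proposition~\ref{Weil} it therefore suffices to show that $P_\la$ is a summand of $\omega\otimes\Psi$.

The character $\Psi$ contains $\pm s_{\la^{[1]}}s^\eta_{(1^c)}$. Since $c_1(\la^{[1]},\la)=\pm1$ and $c_1((1^c),\emptyset)=1$, the character $\omega\otimes\Psi$ contains $Y_\la$. If it contains $Y_\mu$, then $\mu$ is linked to an element of $\cN(\la^{[1]})$. For $i\le c$, Lemmas~\ref{Linked} and~\ref{SetN}(b) give
$$\mu_1+\cdots+\mu_i\le\la^{[1]}_1+\cdots+\la^{[1]}_i+i=\la_1+\cdots+\la_i .$$
Thus $\mu\unlhd\la$, and (P) applies.
\end{prf}

\subsection{}\label{Corner}
Iteration gives the following bound, which holds for all $q$.

\begin{cor*}
Let $h\ge0$ and $0\le j\le\la_1\le N$, with $\la_i\ge j$ for $1\le i\le h$. Suppose that deleting the first $h$ rows of $\la^{[j]}$ leaves an $e$-core. Let $\nu\in\cN(\la)$ satisfy $\nu_i\ge\la_i$ for $1\le i\le h$. Then
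$$|t_N(\nu)-t_{N-j}(\la^{[j]})|\le j .$$
\end{cor*}
\begin{prf}
First let $e=1$. Then $\la_{h+1}\le j$. By Lemma~\ref{SetN}(b) we have $\nu_i=\la_i$ for $i\le h$, and $\nu_{h+1}\le j$. So $\nu^{[j]}=\la^{[j]}$, and the claim follows from~\ref{Beta}.

Now let $e>1$, so that $\ell\nmid q+1$. Proposition~\ref{Descent} and Lemma~\ref{Linked}, applied $j$ times, give $\mu\in\cN(\la^{[j]})$ with $|t_N(\nu)-t_{N-j}(\mu)|\le j$ and $\mu_i\ge\la_i-j$ for $i\le h$. By Lemma~\ref{SetN}(b), the partitions $\mu$ and $\la^{[j]}$ have the same first $h$ rows and the same $e$-core, and $|\mu|\le|\la^{[j]}|$. After deleting these rows they still have the same $e$-core. The second one has then become an $e$-core, and the first one is not larger. Hence $\mu=\la^{[j]}$.
\end{prf}

\section{Chains and the crystal graph}

\subsection{}\label{Crystal}
For $B=B_N(\la)$ put $\hat B:=B\cup\{-1,-2,\ldots\}$. Assume that $e>1$, and fix a residue class modulo $e$. For each $y$ in this class, give the pair $(y,y+2)$ the letter $A$ if only $y$ lies in $\hat B$, and the letter $R$ if only $y+2$ does. Read the letters by increasing $y$, and cancel adjacent pairs $AR$ as long as possible. If some $R$ survives, take the last one and replace its element $y+2$ by $y$. This gives a set $B_N(\nu)$, and we write $\nu\to\la$. For $\nu$, the pair $(y,y+2)$ carries a surviving $A$.

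These arrows form the crystal graphs of \cite[5.6, 5.7]{GHJ}. Indeed, in the abacus of $\la$ given in \cite[7.2]{GHJ}, a node of content $c$ in the first or second component corresponds to a move by two from position $2c+e$ or $2c$, respectively. So the nodes of a fixed residue belong to one class of positions modulo $e$, and they are ordered by position. Passing to $\la'$ reverses this order.

We use the theorem of Dudas, Varagnolo and Vasserot \cite[Theorem~B]{DVV}, which holds for every $\ell$ with $e>1$ odd, in the following form.
\begin{itemize}
\item[(B)] We have $\nu\to\la$ if and only if $X_\la$ is a quotient of the module Harish-Chandra induced from the module $X_\nu$ of $G_{n-2}\times\GL_1(q^2)$.
\end{itemize}

\subsection{}\label{Greene}
The set $I_N$ is constant on the connected components.

\begin{lem*}
If $e>1$ and $\nu\to\la$, then $I_N(\nu)=I_N(\la)$.
\end{lem*}
\begin{prf}
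Let $y$ be as above. By increasing $N$ we may assume that $y\ge e$. We turn each $\ve$-chain $C$ in one of the two $\beta$-sets into an $\ve$-chain of the same size in the other one.

Let $y+2\in C\subseteq B_N(\la)$. The only integer close to $y$ but not to $y+2$ is $y-e$. If $y-e\notin C$, replace $y+2$ by $y$. Otherwise $y-e+2\in B_N(\la)$, since an $A$ at $(y-e,y-e+2)$ would cancel our $R$. This element is not in $C$, as it is close to $y+2$. Also, $y+2$ is the only integer close to $y-e+2$ but not to $y-e$. So we may replace $y+2$ by $y-e+2$.

Let $y\in C\subseteq B_N(\nu)$. If $y+e+2\notin C$, replace $y$ by $y+2$. Otherwise $y+e\in B_N(\nu)$, since the $A$ at $(y,y+2)$ survives. As before, we may then replace $y$ by $y+e$.
\end{prf}

\subsection{}\label{Tight}
Call $B$ \emph{tight} if it is a disjoint union $B=S_0\cup S_1$ such that, for both $\ve$, the differences of consecutive elements of $\{\ve-2\}\cup S_\ve$ lie in $2+e\mathbb N$.

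\begin{lem*}
If $e=1$, or if $e>1$ and $\la$ is a source vertex, then $B=B_N(\la)$ is tight.
\end{lem*}
\begin{prf}
If $e=1$, put the elements of $B$, in increasing order, alternately into $S_0$ and $S_1$.

Let $e>1$, and define $\pi\colon\hat B\to\hat B$ as follows. If $z-2\in\hat B$, put $\pi(z):=z-2$. Otherwise $(z-2,z)$ carries an $R$, which is cancelled by an $A$ at some $(y,y+2)$; put $\pi(z):=y$. Then $\pi$ is injective and $z-\pi(z)\in2+e\mathbb N$. For $z\in B$, the first negative term of $\pi(z),\pi^2(z),\ldots$ is $-2$ or $-1$, by injectivity. Put $z$ into $S_0$ or $S_1$ accordingly.
\end{prf}

\subsection{}\label{Clusters}
Join two elements of $\hat B$ if they are close. We call the connected components of this graph \emph{clusters}. The negative integers lie in one cluster $Z_\infty$, and all other clusters are finite. The \emph{halves} of a cluster are the set of its even elements and the set of its odd elements.

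\begin{lem*}
Let $B=B_N(\la)$ be tight.

{\rm (a)} A cluster consists of consecutive elements of $\hat B$. Each half is an arithmetic progression with difference $2$. If both halves are non-empty, their maxima are close.

{\rm (b)} Put the elements of $Z_\infty\cap B$ of parity $\ve$ into a set $C_\ve$. For each finite cluster, put one half into $C_0$ and the other into $C_1$. Then $C_\ve$ is an $\ve$-chain. If $C_\ve$ always receives a half of maximal size, then $|C_\ve|=\alpha_\ve(B)$.

{\rm (c)} Suppose that some finite cluster has more than one element. Then Proposition~\ref{Pair} applies to two columns of $\la$, and the resulting partition $\nu$ satisfies $I_{N-2}(\nu)\subseteq I_N(\la)$.
\end{lem*}
\begin{prf}
(a) An integer between two close integers is close to one of them. This gives the first statement. The third holds because the largest element of the cluster has a neighbour.

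The sets $\hat S_\ve:=S_\ve\cup\{\ve-2,\ve-4,\ldots\}$ are chains which partition $\hat B$. So two elements of a cluster have the same parity if and only if they lie in the same $\hat S_\ve$. Hence consecutive elements $y<z$ of a half are consecutive in some $\hat S_\ve$, and $z-y\in2+2e\mathbb N$. On the other hand $z-y\le2e$, because two steps of a path in the cluster cover a distance of at most $2e$. Thus $z-y=2$.

(b) No two elements of $C_\ve\cup\{\ve-2\}$ are joined, so $C_\ve$ is an $\ve$-chain. Now let $C$ be a chain of size $m$ inside a cluster, with least element $y$. Let $y^+$ be the maximum of the half containing $y$. The largest element of $C$ is at least $y+2(m-1)$, and at least $y+2(m-1)+e$ if it lies in the other half. By~(a) we get $y+2(m-1)\le y^+$ in both cases. So $m$ is at most the number of elements $\ge y$ in the half containing $y$.

Given an $\ve$-chain in $B$, adjoin $\ve-2$ to it and apply this estimate in each cluster. This proves the last statement of~(b).

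(c) The cluster contains two consecutive elements $z<y$ of $B$ which are close. They belong to columns $i+1$ and $i$, and $\la'_i-\la'_{i+1}=y-z-1$ is even and less than $e$. Also $\la'_i>0$, since $y\notin Z_\infty$.

We obtain $B_{N-2}(\nu)$ by deleting $y$ and $z$ and subtracting $2$ from all larger elements. Thus both halves of our cluster lose their maximum. The other finite clusters are at most translated, and $Z_\infty$ is unchanged. The estimate in the proof of~(b) applies to each of the resulting pieces. Hence $\alpha_\ve(B_{N-2}(\nu))\le\alpha_\ve(B)-1$ for both $\ve$, as required.
\end{prf}

\section{Proof of the main theorem}

\subsection{}\label{Lower}
We still have to produce elements of $\cN(\la)$. Suppose that $B=B_N(\la)$ is the disjoint union of a $0$-chain $C_0$ and a $1$-chain $C_1$. For $b\in C_\ve$, let $a(b)$ be the number of changes of parity in the increasing sequence $\{\ve-2\}\cup C_\ve$ up to the term $b$. Put $d(b):=b-e\,a(b)$.

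On $C_\ve$, the function $a$ is weakly increasing. The function $d$ is strictly increasing there, with non-negative values of parity $\ve$. So $d(B)=B_N(\delta)$ for some partition $\delta$.

\begin{prp*}
For each $\ve$ there is $\nu\in\cN(\la)$ such that $\nu\supseteq\delta$ and $B_N(\nu)$ has at least $|C_\ve|$ elements of parity $\ve$.
\end{prp*}
\begin{prf}
Let $V:=\mathbb Q[x]$ and $W:=\bigwedge^NV$. If $\nu_1\le N$, let $v_\nu\in W$ be the wedge product of the $x^b$ with $b\in B_N(\nu)$, in decreasing order. Otherwise put $v_\nu:=0$. Under the linear map $\Lambda\to W$, $s_\nu\mapsto v_\nu$, multiplication by $p_m$ becomes, up to sign, the derivation induced by multiplication with $x^m$. By triangularity, $\langle P_\la,-\rangle$ factors through a linear form $\varphi$ on $W$. Moreover, $\varphi(v_\la)=\pm1$, and $\varphi(v_\mu)\ne0$ implies $\mu'\unrhd\la'$. In particular,
\begin{equation}\label{Squares}
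\varphi(v_\mu)\ne0\ \Longrightarrow\ \sum_{b\in B_N(\mu)}b^2\ge\sum_{b\in B}b^2 .
\end{equation}

Let $\xi$ be multiplication by $x^e$ on $V$, and let $\pi_0$ and $\pi_1$ be the projections onto the even and the odd polynomials. The operators $\xi^a\pi_0$ and $\xi^a\pi_1$, $a\in\mathbb N$, span an associative algebra $\cA$. As a Lie algebra, $\cA$ acts on $W$ by derivations. By Newton's identities, the image of the enveloping algebra $U(\cA)$ in $\cA^{\otimes N}$ contains every $A^{\otimes N}$, and hence every symmetric tensor.

Write $B=\{b_1>\cdots>b_N\}$, and put $A_i:=\xi^{a(b_i)}\pi_\iota$ if $b_i\in C_\iota$. Let
$$u:=\sum_{w\in\mathfrak S_N}A_{w(1)}\otimes\cdots\otimes A_{w(N)}.$$
Then
$$u\,v_\delta=\pm\sum_w\ \bigwedge_{i=1}^Nx^{d(b_i)+e\,a(b_{w(i)})},$$
where $w$ runs over the permutations preserving $C_0$ and $C_1$. If $a(b_{w(i)})=a(b_i)$ for all $i$, the summand is $v_\la$. Otherwise the rearrangement inequality, applied in $C_0$ and in $C_1$, shows that the sum of the squares of the exponents is less than $\sum_i b_i^2$. By~\eqref{Squares} we get $\varphi(u\,v_\delta)\ne0$.

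Now $\cA$ is the direct sum, as a vector space, of the subalgebras $\mathfrak s:=\mathbb Q[\xi]$ and $\mathfrak m:=\mathbb Q[\xi]\pi_{1-\ve}$. By the Poincar\'e-Birkhoff-Witt theorem, $U(\cA)=U(\mathfrak s)U(\mathfrak m)$. The elements of $\mathfrak m$ never lower an exponent and never change one of parity $\ve$. So $U(\mathfrak m)v_\delta$ lies in the span of those $v_\nu$ for which $\nu\supseteq\delta$ and $B_N(\nu)$ has at least $|C_\ve|$ elements of parity $\ve$.

The algebra $U(\mathfrak s)$ acts by multiplication with elements of $\psi_e(\Lambda)$. Hence $\langle P_\la,s_\nu\psi_e(f)\rangle\ne0$ for one of these $\nu$ and some $f$. Lemma~\ref{SetN}(a) completes the proof.
\end{prf}

\subsection{}\label{Sparse}
Call $B$ \emph{sparse} if it is tight and each finite cluster has just one element.

\begin{prp*}
If $B=B_N(\la)$ is sparse, then $\Sigma_N(\la)=I_N(\la)$.
\end{prp*}
\begin{prf}
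Let $b_1>\cdots>b_r$ be the elements of $B$ outside $Z_\infty$. They are the $r$ largest elements of $B$. They are at least $e$, as they are not close to $-1$ or $-2$. For $0\le j\le r$ put $\tau_j:=t_{N-j}(\la^{[j]})$. By Lemma~\ref{Clusters}(b),
$$I_N(\la)=\{\tau_r-r,\ \tau_r-r+2,\ \ldots,\ \tau_r+r\}.$$
By Lemma~\ref{Clusters}(a), the set $Z_\infty$ is closed under subtraction of $e$. So $\la^{[r]}$ is an $e$-core. Corollary~\ref{Corner}, with $h=0$ and $j=r$, gives $\Sigma_N(\la)\subseteq I_N(\la)$.

We have $\tau_j=\tau_{j-1}\pm1$. So each interval $[\tau_j-j,\tau_j+j]$ extends the previous one by $2$ at one end. Hence the numbers $\tau_j\pm j$ exhaust $I_N(\la)$, and we must show that they lie in $\Sigma_N(\la)$. For $j=0$ this holds because $\la\in\cN(\la)$.

Let $j\ge1$ and fix $\ve$. Put $b_1,\ldots,b_j$ into $C_\ve$, and distribute the other elements of $B$ to $C_0$ and $C_1$ according to their parity. By Lemma~\ref{Clusters}(b) we may apply Proposition~\ref{Lower}. It yields $\nu\in\cN(\la)$ with $\nu\supseteq\delta$ and
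$$t_N(\nu)\ge\tau_j+j\quad\text{if }\ve=1,\qquad t_N(\nu)\le\tau_j-j\quad\text{if }\ve=0 .$$

Let $g_1<g_2<\cdots$ be the elements of $\mathbb N\setminus B$, and let $h$ be the number of those less than $b_j-e$. Recall that $\la_i$ is the number of elements of $B$ greater than $g_i$. Recall also that the hook length of the node $(i,l)$ is the $l$th largest element of $B$ minus $g_i$. Thus $\la_i\ge j$ for $i\le h$, and every node $(i,l)$ with $i>h$ and $l>j$ has hook length less than $e$.

The map $d$ moves only $b_1,\ldots,b_j$, and takes them to values $\ge b_j-e$. So $B$ and $B_N(\delta)$ agree below $b_j-e$, and $\nu_i\ge\delta_i=\la_i$ for $i\le h$. Corollary~\ref{Corner} now gives $|t_N(\nu)-\tau_j|\le j$. Hence equality holds in the inequalities above.
\end{prf}

\subsection{}\label{General}
The following statement also covers the non-unipotent characters. It has no exceptional case.

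\begin{thm*}
For every partition $\la$ and every $N\ge\la_1$ we have $\Sigma_N(\la)=I_N(\la)$.
\end{thm*}
\begin{prf}
We use induction on $|\la|$. If $e>1$ and $\nu\to\la$, then both sets are the same for $\nu$ and for $\la$, by (B) and Lemmas~\ref{Invariance} and~\ref{Greene}. By Lemma~\ref{Tight} we may thus assume that $B=B_N(\la)$ is tight. By Proposition~\ref{Sparse} we may also assume that $B$ is not sparse.

Let $\nu$ be as in Lemma~\ref{Clusters}(c). Proposition~\ref{Pair} and induction give
$$\Sigma_N(\la)\subseteq\Sigma_{N-2}(\nu)=I_{N-2}(\nu)\subseteq I_N(\la).$$
For each $\ve$, Lemma~\ref{Clusters}(b) gives a decomposition $B=C_0\cup C_1$ with $|C_\ve|=\alpha_\ve(B)$. By Proposition~\ref{Lower} and the inclusion just proved, $\Sigma_N(\la)$ contains both end points of $I_N(\la)$.

Finally, $X_\la$ is not cuspidal, by Proposition~\ref{Pair}. So it is a quotient of some $R_L^G(X_\mu\otimes Z)$ with $|\mu|<|\la|$. By Lemma~\ref{Invariance} and induction, $\Sigma_N(\la)=\Sigma_N(\mu)$ is an arithmetic progression with difference $2$. Hence it equals $I_N(\la)$.
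\end{prf}

Theorem~\ref{Main}(a) follows. If $X_\la$ is a composition factor of $M_{t,n}$, then $t\in\Sigma_N(\la)=I_N(\la)$. The converse is given by Proposition~\ref{Return}(i).

\subsection{}
We now prove Theorem~\ref{Main}(b). Let $\ell=2$ and $q\equiv1\pmod4$. Then $e=1$, and $q+1$ is not a power of $2$. The only orbits of $2$-elements of odd size are $1$ and $-1$. Put $N:=\la_1$. For a constituent $\chi$ of $P_\la$ define integers $x$ and $y$ by
$$t_N(\chi[1])=x+y,\qquad t_N(\chi[-1])=x-y .$$
Since $|\Delta_{x+y}|-|\Delta_{x-y}|=y(2x+1)$, we have $y\equiv n\pmod2$.

We show by induction on $n$ that $|x|\le m_0$ and $|y|\le m_1$. This is clear for $n=0$. If $\la$ has two columns of the same positive length, delete them by Proposition~\ref{Pair}. This changes none of $x$, $y$, $m_0$, $m_1$.

Otherwise delete the first column, by Proposition~\ref{Descent}. By Lemma~\ref{Linked}, both $x+y$ and $x-y$ change by $\pm1$. So one of $x$ and $y$ changes by $\pm1$, and the other is fixed. As $y\equiv n\pmod 2$, it is $y$ which changes if the column has odd length, and $x$ otherwise. In the first case $m_1$ drops by one, and in the second case $m_0$ does. This completes the induction.

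If $\chi$ is unipotent and $t=t_N(\chi[1])$, then $x-y\in\{0,-1\}$. So $x=\lfloor t/2\rfloor$ and $y=\lceil t/2\rceil$, and the condition in~(b) is necessary.

Conversely, let $t$ satisfy this condition, and put $x:=\lfloor t/2\rfloor$ and $y:=\lceil t/2\rceil$. Modulo $2$ we have $y\equiv|\Delta_t|\equiv n\equiv m_1$ and $x\equiv N-y\equiv m_0$. So we can choose signs $z_1,\ldots,z_N\in\{\pm1\}$ which alternate along each run of equal parts of $\la'$ and satisfy
$$\sum_{\la'_i\text{ even}}z_i=x,\qquad\sum_{\la'_i\text{ odd}}z_i=y .$$
Define a partition $\nu$ by requiring that $\nu'_{N+1}=0$, that $\nu'_i-\nu'_{i+1}\in\{0,1\}$, and that $\nu'_i+N-i$ is odd exactly if $z_i=1$. Then $\nu'_i=\nu'_{i+1}$ whenever $\la'_i=\la'_{i+1}$. Hence $\rho':=\la'-\nu'$ is a partition.

By construction, $t_N(\nu)=x+y=t$ and $t_N(\rho)=x-y\in\{0,-1\}$. So $\rho$ has empty $2$-core. As $\la'=\nu'+\rho'$, the product $s_\nu s_\rho$ is $s_\la$ plus a combination of functions $s_\mu$ with $\mu\rhd\la$. Thus $\langle P_\la,s_\nu s_\rho\rangle=\pm1$. By Lemma~\ref{SetN}(a) and Proposition~\ref{Return}(ii), the module $X_\la$ is a composition factor of $M_{t,n}$. The proof of Theorem~\ref{Main} is complete.

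\section{Supercuspidal supports}

\subsection{}
A simple $kG$-module is \emph{supercuspidal} if it is not a composition factor of any module Harish-Chandra induced from a proper Levi subgroup. Such modules were studied by Hiss \cite{Hi}. A \emph{supercuspidal support} of a simple module $X$ is a conjugacy class of pairs $(L,Z)$, with $Z$ a supercuspidal $kL$-module, such that $X$ is a composition factor of $R_L^G(Z)$. Dudas \cite{Du} showed by an example that it need not be unique. Theorem~\ref{Main} lists all supercuspidal supports of the unipotent modules of $G_n$.

\begin{cor*}
The supercuspidal unipotent modules of the groups $G_n$ are the $X_{\Delta_t}$ with $0\le t\le(e+1)/2$. The supercuspidal supports of $X_\la$ are the classes of the pairs
$$\bigl(G_{|\Delta_t|}\times\GL_1(q^2)^m,\ X_{\Delta_t}\bigr),\qquad 0\le t\le (e+1)/2,\quad n=|\Delta_t|+2m,$$
for which the criterion of Theorem~\ref{Main} holds. The criterion is to be applied to whichever of $t$ and $-1-t$ has the parity of $\la_1$.
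\end{cor*}
\begin{prf}
Every simple unipotent module of a Levi subgroup occurs in a unipotent character. So $X_\la$ is supercuspidal if and only if it occurs in no $M_{t,n}$ with $|\Delta_t|<n$. This forces $\la=\Delta_r$ for some $r\ge0$.

For this partition and $t\equiv r\pmod2$, the number $n-|\Delta_t|$ is even exactly if $t\equiv r\pmod4$. We have $B_r(\Delta_r)=\{1,3,\ldots,2r-1\}$. Thus $\alpha_1=r$ and $\alpha_0=\max\{0,r-(e-1)/2\}$. In case~(a) of Theorem~\ref{Main}, a value $t\ne r$ therefore occurs if and only if $\alpha_0\ge2$, that is, $r>(e+1)/2$. In case~(b) we have $m_0=\lfloor r/2\rfloor$ and $m_1=\lceil r/2\rceil$, and such a value occurs if and only if $r\ge2$. This proves the first statement.

By~\ref{HC}, the group $\GL_c(q^2)$ has no supercuspidal unipotent module for $c>1$. The second statement follows.
\end{prf}

\end{document}
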